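\documentclass[leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\VN}{\mathrm{VN}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\Bnorm}[1]{\Big\| #1 \Big\|}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\qed}{\hfill \vrule height6pt width6pt depth0pt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newenvironment{proof}[1][]{\noindent{\it Proof #1} : }{\hbox{~}\qed\smallskip}
\numberwithin{equation}{section}

\begin{document}
\title{\bfseries K-convex Banach spaces without OK-convex\\ operator space structure}
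\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a separable UMD Banach space $X$ of type $2$ such that, for every operator space $E$ isomorphic to $X$ and every $p$, the vector valued Schatten space $S^p(E)$ contains the spaces $\ell^1_n$ uniformly. This disproves a conjecture of C.~Arhancet, according to which each K-convex Banach space is isomorphic to an OK-convex operator space. As an application, we exhibit a Markov semigroup of Fourier multipliers on an amenable group $G$ which is analytic on $L^p(\VN(G),E)$ for no operator space structure $E$ on $X$. We also show that the commutative analyticity statement which motivated the conjecture is nevertheless true for all K-convex spaces.
\end{abstract}

\section{Introduction}

It is proved in \cite{Pis2} that a Banach space $X$ is K-convex exactly when it does not contain the spaces $\ell^1_n$ uniformly. In this case, convolution semigroups of symmetric probability measures on a locally compact abelian group $G$ are bounded analytic on $L^p(G,X)$ for $1<p<\infty$. C.~Arhancet \cite[Theorem 1.5]{Arh1} extended the latter result to semigroups of Fourier multipliers on the noncommutative spaces $L^p(\VN(G),E)$, where $G$ is an amenable discrete group and $E$ is an OK-convex operator space. In \cite{Arh2} and \cite{Arh3}, he applied this theory to classical semigroups which are not positive, for those Banach spaces which can be given an OK-convex structure. This leads to the question of whether the noncommutative hypothesis is a real restriction on the underlying Banach space. Our first principal result says that it is, even among UMD spaces.

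We first recall the relevant notions. The first one comes from \cite{JP} and the second one from \cite[Definition 12]{Arh3}.

\begin{defi}
An operator space $E$ is \emph{OK-convex} if the Banach space $S^p(E)$ is K-convex for some, equivalently for all, $1<p<\infty$. A Banach space is \emph{K$'$-convex} if it is isomorphic to an OK-convex operator space.
\end{defi}

A K$'$-convex space is K-convex. The spaces $L^q$ and $S^q$, $1<q<\infty$, are K$'$-convex, and the class is stable under duality, interpolation and ultrapowers \cite[Section 5]{Arh3}. The converse implication was raised as a question at the end of \cite[Section 3]{Arh2}, together with its analogue for the UMD property. It was then stated as follows in \cite[Conjecture 13]{Arh3}.

\begin{conj}[Arhancet]\label{conj}
Every K-convex Banach space is K$'$-convex.
\end{conj}

A \emph{given} operator space structure on a good Banach space may be bad. For instance, M.~Musat \cite{Mus} showed that $\min(\ell^2)$ fails the operator space UMD property. The difficulty in Conjecture \ref{conj} is that all structures have to be excluded at once. Our main theorem does this.

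\begin{thm}\label{Th main}
There is a separable complex Banach space $X$ with the following properties.
\begin{enumerate}
\item $X$ is UMD and has type $2$.
\item Let $E$ be any operator space which is isomorphic to $X$ as a Banach space, or more generally in which $X$ is crudely finitely representable. Then, for every $1\leq p\leq\infty$, the space $S^p(E)$ contains the spaces $\ell^1_n$ uniformly.
\end{enumerate}
In particular, Conjecture \ref{conj} is false.
\end{thm}

Thus $X$ is superreflexive and has the best possible type, whereas $S^p(E)$ has no nontrivial type, however $E$ is chosen. A fortiori, no such $E$ is $\mathrm{OUMD}_p$. Nor can $E$ be one of the interpolation spaces $(OH(I),F)_\alpha$ of \cite[Theorems 1.4 and 1.6]{Arh1}, since these are OK-convex.

The proof rests on a single family of matrices. Let $\F$ be a finite field of characteristic $2$ and consider the bipartite graph on two copies of $\F^3$ in which $(\xi,a,b)$ is joined to $(\eta,c,d)$ when
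\begin{equation}\label{eq graph intro}
a+b\eta^2+c+d\xi^2=\xi\eta .
\end{equation}
This graph is the non-orthogonality graph of two families of orthonormal bases of a Hilbert space, indexed by $\xi$ and by $\eta$. Consequently, if each edge carries a sign depending only on $(\xi,\eta)$, and if the resulting matrix factors through $E$, then the full matrix of signs factors through $S^p(E)$. On the other hand, the graph is sparse: three vertices with different values of $\xi$ have at most two common neighbours. We use this sparsity to factor the signed graph through an iterated twisted sum of $\ell^2$, $\ell^4$ and $\ell^8$, and we prove by a pathwise martingale argument that this twisted sum is UMD.

Our bases are a finite field version of those of the magic square of Mermin and Peres \cite{Mer}, \cite{Per}. Evaluating matrix norms on families of measurements is a familiar idea from the operator space approach to Bell inequalities, see \cite{JPPVW}. Twisted sums defined by quasi-linear maps go back to \cite{ELP}, \cite{Kal} and \cite{KP}, and our counting argument is that of \cite{KST}. To our knowledge, the quasi-linear maps used below, and their combination with these bases, are new.

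The second principal result shows that the hypothesis on $E$ in \cite[Theorem 1.5]{Arh1} cannot be replaced by the UMD property of the underlying Banach space, even if one is free to choose the operator space structure.

\begin{thm}\label{Th nonanalytic}
There are a countable amenable group $G$ and a $w^*$-continuous semigroup $(T_t)_{t\geq0}$ of selfadjoint unital completely positive Fourier multipliers on $\VN(G)$ with the following property. If $E$ is an operator space isomorphic to the space $X$ of Theorem \ref{Th main} and if $1<p<\infty$, then $(T_t\ot Id_E)_{t\geq0}$ is not analytic on $L^p(\VN(G),E)$.
\end{thm}

By contrast, since $X$ is superreflexive, every classical symmetric diffusion semigroup is analytic on $L^p(\Omega,X)$, see \cite[Remark 1.8]{Pis2}.

Conjecture \ref{conj} was formulated with a definite application in view. For K$'$-convex spaces, \cite[Corollary 14]{Arh3} settles the case of Fourier multipliers, not necessarily positive, in a conjecture of Pisier \cite{Pis1}. Our last result gives this conclusion for all K-convex spaces. Its proof is a short variant of Pisier's argument and does not use operator spaces.

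\begin{thm}\label{Th abelian}
Let $G$ be a second countable locally compact abelian group and let $1<p<\infty$. Let $(\mu_t)_{t\geq0}$ be complex measures on $G$, of total variation at most $1$ and with real Fourier transforms, such that the operators $T_tf=\mu_t*f$ form a strongly continuous semigroup on $L^p(G)$. Then $(T_t\ot Id_Y)_{t\geq0}$ is bounded analytic on $L^p(G,Y)$ for every K-convex Banach space $Y$.
\end{thm}

Section 2 collects the facts that we use on Schatten spaces and martingales. In Section 3 we study the graph \eqref{eq graph intro} and the associated bases. The space $X$ is constructed in Section 4, where Theorem \ref{Th main} is proved. Theorems \ref{Th nonanalytic} and \ref{Th abelian} are established in Section 5.

\section{Preliminaries}

All spaces are complex. We write $A\lesssim B$ if $A\leq CB$ for an absolute constant $C$, and we denote by $\C^{(I)}$ the space of finitely supported functions on a set $I$. Our reference for vector valued noncommutative $L^p$-spaces is \cite{Pis3}.

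A Banach space \emph{contains the spaces $\ell^1_n$ uniformly} if there is $c>0$ such that, for each $n$, it contains vectors $Z_1,\ldots,Z_n$ satisfying
\begin{equation}\label{eq l1}
c\sum_{k=1}^n|t_k|\leq\Bnorm{\sum_{k=1}^nt_kZ_k}\leq\sum_{k=1}^n|t_k|,\qquad t_1,\ldots,t_n\in\C .
\end{equation}
We say that $X$ is \emph{crudely finitely representable} in $E$ if there is a constant $\lambda$ such that each finite dimensional subspace of $X$ is $\lambda$-isomorphic to a subspace of $E$.

Let $E$ be an operator space and $1\leq p\leq\infty$. The norm of $S^p_m(E)$ is invariant under left and right multiplication by scalar unitary matrices. The norm of a diagonal matrix is the $\ell^p$-norm of the norms of its entries, and the projection onto diagonal matrices is contractive \cite[Chapter 1]{Pis3}. We shall use these facts in the following form. Let $(\psi_i)_{i\leq m}$ be any orthonormal basis of $\C^m$. Let $P_i$ be the orthogonal projection onto $\C\psi_i$, and let $\omega_i(A)=\langle A\psi_i,\psi_i\rangle$. Then, for $x_i\in E$ and $Z\in S^p_m(E)$,
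\begin{equation}\label{eq diag}
\Bnorm{\sum_iP_i\ot x_i}_{S^p_m(E)}=\Big(\sum_i\norm{x_i}^p\Big)^{\frac1p},
\qquad
\Big(\sum_i\norm{(\omega_i\ot Id_E)(Z)}^p\Big)^{\frac1p}\leq\norm{Z}_{S^p_m(E)},
\end{equation}
with the usual change for $p=\infty$. Nothing else about the operator space structure enters the proof of Theorem \ref{Th main}.

Let $\Omega=\{-1,1\}^m$, with uniform probability and coordinates $\eps_1,\ldots,\eps_m$. A \emph{Paley--Walsh martingale} $(f_k)_{0\leq k\leq m}$ is a martingale for the coordinate filtration. We put $f_{-1}=0$ and $df_k=f_k-f_{k-1}$ for $k\geq0$. For $k\geq1$, the difference $df_k$ is the product of $\eps_k$ and a function of $\eps_1,\ldots,\eps_{k-1}$. Given numbers $\theta_0,\ldots,\theta_m\in[-1,1]$, the \emph{transform} of $f$ is the martingale
$$
\wt f_k=\sum_{j=0}^k\theta_j\,df_j .
$$
A Banach space is UMD as soon as these transforms are uniformly bounded in $L^2$ on Paley--Walsh martingales \cite[Theorem 4.2.5]{HNVW}.

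If $f$ takes its values in $\C^{(I)}$, we let $f^*(i)=\max_k|f_k(i)|$. For $r\in\{2,4,8\}$, we have
\begin{equation}\label{eq Doob}
\norm{f^*}_{L^2(\Omega,\ell^r)}+\norm{\wt f^{\,*}}_{L^2(\Omega,\ell^r)}\lesssim\norm{f_m}_{L^2(\Omega,\ell^r)} .
\end{equation}
This combines the UMD property of $\ell^r$ with the $\ell^r$-valued Doob inequality, see \cite[Sections 3.2 and 4.2]{HNVW}.

\section{A sparse graph and orthonormal bases}

Fix $n\geq1$. Let $\F$ be the field with $q=2^n$ elements, let $\Tr\colon\F\to\F_2$ be its trace, and put $\chi(s)=(-1)^{\Tr(s)}$. Recall that
\begin{equation}\label{eq char}
\chi(s^2)=\chi(s),\qquad \sum_{s\in\F}\chi(rs)=\begin{cases}q&\text{if }r=0,\\0&\text{if }r\neq0,\end{cases}
\end{equation}
and that $s\mapsto s^2$ is injective on $\F$.

Let $U_n$, $B_n$ and $V_n$ be three disjoint copies of $\F^3$. Their elements are written
$$
u=(\xi,a,b)\in U_n,\qquad \beta=(\xi,\eta,\zeta)\in B_n,\qquad v=(\eta,c,d)\in V_n .
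$$
For $\beta=(\xi,\eta,\zeta)$ and $v=(\eta,c,d)$, we define
\begin{align*}
N(\beta)&=\big\{(\xi,a,b)\ :\ a,b\in\F,\ a+b\eta^2=\zeta\big\}\subset U_n,\\
N(v)&=\big\{(\xi,\eta,c+d\xi^2+\xi\eta)\ :\ \xi\in\F\big\}\subset B_n .
\end{align*}
Observe that $N(v)$ has exactly one element for each value of $\xi$. We write $u\sim v$ if \eqref{eq graph intro} holds. This happens if and only if $u\in N(\beta)$ for some $\beta\in N(v)$, and this $\beta$ is then unique.

\begin{lemma}\label{Lemma sparse}
\begin{enumerate}
\item Two distinct elements of $U_n$ belong to $N(\beta)$ for at most one $\beta$.
\item Two distinct elements of $B_n$ belong to $N(v)$ for at most one $v$.
\item If $u_1,u_2,u_3\in U_n$ have pairwise distinct first coordinates, there are at most two $v\in V_n$ such that $u_i\sim v$ for $i=1,2,3$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If the two elements lie in $N(\xi,\eta,\zeta)$, they are of the form $(\xi,a,b)$ and $(\xi,a',b')$, with $a+a'=(b+b')\eta^2$. Since they are distinct, $b\neq b'$. So $\eta$ is determined, and then so is $\zeta$.

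2. If the two elements lie in $N(\eta,c,d)$, they are of the form $(\xi,\eta,\zeta)$ and $(\xi',\eta,\zeta')$, with $\xi\neq\xi'$. Since $\xi^2\neq\xi'^2$, the equations $c+d\xi^2=\zeta+\xi\eta$ and $c+d\xi'^2=\zeta'+\xi'\eta$ determine $c$ and $d$.

3. Write $u_i=(\xi_i,a_i,b_i)$, and put $p_1=\xi_2^2+\xi_3^2$, $p_2=\xi_1^2+\xi_3^2$, $p_3=\xi_1^2+\xi_2^2$. In characteristic $2$ we have
$$
\sum_ip_i=\sum_ip_i\xi_i^2=0,\qquad
\Delta:=\sum_ip_i\xi_i=(\xi_1+\xi_2)(\xi_1+\xi_3)(\xi_2+\xi_3)\neq0 .
$$
Suppose that $u_i\sim(\eta,c,d)$ for $i=1,2,3$. We multiply the $i$-th equation \eqref{eq graph intro} by $p_i$ and sum over $i$. This gives
$$
\Big(\sum_ip_ib_i\Big)\eta^2+\Delta\eta+\sum_ip_ia_i=0 .
$$
Since $\Delta\neq0$, there are at most two possible values of $\eta$. For each of them, the first two equations determine $c$ and $d$, as in part 2.
\end{proof}

For $u=(\xi,a,b)$ and $v=(\eta,c,d)$, we now define two vectors of $H=\ell^2(\F^2)$ by
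$$
\varphi_u(s,t)=q^{-1}\chi(\xi^2st+as+bt),\qquad
\psi_v(s,t)=q^{-\frac12}\chi(cs)\,1_{\{t=\eta^2s+d\}} .
$$

\begin{lemma}\label{Lemma bases}
For each $\xi$, the family $(\varphi_{(\xi,a,b)})_{a,b\in\F}$ is an orthonormal basis of $H$. For each $\eta$, so is the family $(\psi_{(\eta,c,d)})_{c,d\in\F}$. Moreover,
\begin{equation}\label{eq overlap}
|\langle\varphi_u,\psi_v\rangle|^2=q^{-1}1_{\{u\sim v\}} .
\end{equation}
\end{lemma}

\begin{proof}
The first family consists of the normalized characters of $\F^2$, multiplied by a fixed function of modulus one. The second one consists of the normalized characters on each of the $q$ parallel lines of slope $\eta^2$. This proves the first two assertions. By \eqref{eq char}, we have $\chi(\xi^2\eta^2s^2)=\chi(\xi\eta s)$. Hence
\begin{align*}
\langle\varphi_u,\psi_v\rangle
&=q^{-\frac32}\sum_{s\in\F}\chi\big(\xi^2s(\eta^2s+d)+as+b(\eta^2s+d)+cs\big)\\
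&=q^{-\frac32}\chi(bd)\sum_{s\in\F}\chi\big((\xi\eta+d\xi^2+a+b\eta^2+c)s\big).
\end{align*}
The last sum is $q$ if $u\sim v$ and $0$ otherwise.
\end{proof}

The next proposition is the noncommutative half of the proof. Its hypothesis concerns only the Banach space underlying $E$, and it prescribes only the entries which correspond to edges of the graph.

\begin{prop}\label{Prop l1}
Let $E$ be an operator space and $1\leq p\leq\infty$. Suppose that there are vectors $(x_u)_{u\in U_n}$ in $E$ and functionals $(x_v^*)_{v\in V_n}$ in $E^*$ such that $\norm{x_u}\leq1$, $\norm{x_v^*}\leq K$ and
\begin{equation}\label{eq kernel}
x_v^*(x_u)=\chi(\xi\eta)\qquad\text{whenever }u=(\xi,a,b)\sim v=(\eta,c,d).
\end{equation}
Then $S^p_{q^2}(E)$ contains vectors $Z_1,\ldots,Z_n$ satisfying \eqref{eq l1} with $c=\frac1{2K}$.
\end{prop}

\begin{proof}
We identify $H$ with $\C^{q^2}$. Let $P_u$ be the orthogonal projection onto $\C\varphi_u$, let $\omega_v(A)=\langle A\psi_v,\psi_v\rangle$, and let $p'$ be the conjugate exponent of $p$. For $\xi,\eta\in\F$ and $Z\in S^p_{q^2}(E)$, we put
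$$
Z(\xi)=q^{-\frac2p}\sum_{u=(\xi,a,b)}P_u\ot x_u,\qquad
\Phi_\eta(Z)=q^{-\frac2{p'}}\sum_{v=(\eta,c,d)}x_v^*\big((\omega_v\ot Id_E)(Z)\big).
$$
Here the first sum runs over $a,b$ and the second over $c,d$. By Lemma \ref{Lemma bases}, \eqref{eq diag} and H\"older's inequality, we have $\norm{Z(\xi)}\leq1$ and $\norm{\Phi_\eta}\leq K$.

By \eqref{eq overlap}, the number $\omega_v(P_u)=|\langle\varphi_u,\psi_v\rangle|^2$ vanishes unless $u\sim v$. Therefore
$$
\Phi_\eta\big(Z(\xi)\big)=q^{-2}\sum_{u,v}|\langle\varphi_u,\psi_v\rangle|^2\,x_v^*(x_u)
=\chi(\xi\eta)\,q^{-2}\sum_{u,v}|\langle\varphi_u,\psi_v\rangle|^2=\chi(\xi\eta),
$$
where $u$ and $v$ run over the two bases labelled by $\xi$ and $\eta$.

Choose a basis $\xi_1,\ldots,\xi_n$ of $\F$ over $\F_2$ and put $Z_k=Z(\xi_k)$. The trace form is nondegenerate, so $(\chi(\xi_k\eta))_{k\leq n}$ runs over all of $\{-1,1\}^n$ as $\eta$ varies. We conclude that
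$$
K\Bnorm{\sum_kt_kZ_k}\geq\max_{\pm}\Big|\sum_k\pm t_k\Big|\geq\frac12\sum_k|t_k| .
$$
The upper estimate in \eqref{eq l1} is the triangle inequality.
\end{proof}

\section{Twisted sums}

We now construct a single UMD space in which \eqref{eq kernel} holds for all $n$, with $K$ independent of $n$. Let $U$, $B$ and $V$ be the disjoint unions over $n\geq1$ of the sets $U_n$, $B_n$ and $V_n$. Lemma \ref{Lemma sparse} remains true for these unions, since elements with different $n$ are never related.

\paragraph{Order statistics.} Let $N$ be a finite set and let $t\geq1$ be an integer. For a complex function $a$ and a nonnegative function $g$, both defined on a set containing $N$, we put
$$
\sigma_t(a,N)=\min_{S\subset N,\ |S|\leq t}\ \max_{i\in N\setminus S}|a(i)|,\qquad
\tau_t(g,N)=\min_{S\subset N,\ |S|\leq t}\ \sum_{i\in N\setminus S}g(i),
$$
with the convention $\max\emptyset=0$. Thus $\sigma_t(a,N)$ is the $(t+1)$-th largest modulus of $a$ on $N$. It is increasing in $|a|$, and
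\begin{equation}\label{eq sigma}
\sigma_{t+t'}(a+a',N)\leq\sigma_t(a,N)+\sigma_{t'}(a',N),\qquad
\sigma_t(a,N)^r\leq\tau_t(|a|^r,N)\quad(r>0).
\end{equation}
Summing successively over $i_t,i_{t-1},\ldots,i_0$, we also see that
\begin{equation}\label{eq tau}
\tau_t(g,N)^{t+1}\leq\sum_{\substack{i_0,\ldots,i_t\in N\\ \text{pairwise distinct}}}g(i_0)\cdots g(i_t),
\end{equation}
because each of these sums omits at most $t$ elements of $N$.

\begin{lemma}\label{Lemma counting}
Let $g\in\C^{(U)}$ and $h\in\C^{(B)}$ be nonnegative, and put $G(\beta)=\sum_{u\in N(\beta)}g(u)$. Then
\begin{equation}\label{eq count tau}
\sum_{\beta}\tau_1\big(g,N(\beta)\big)^2\leq\norm{g}_1^2,\qquad
\sum_{v}\tau_1\big(h,N(v)\big)^2\leq\norm{h}_1^2,\qquad
\sum_{v}\tau_2\big(G,N(v)\big)^3\leq2\norm{g}_1^3 .
\end{equation}
Moreover, let $w\in\C^{(U)}$ and $e\in\C^{(B)}$, and put $\overline w(\beta)=\max_{u\in N(\beta)}|w(u)|$. Then
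\begin{equation}\label{eq count sigma}
\begin{gathered}
\big\|\big(\sigma_1(w,N(\beta))\big)_\beta\big\|_4\leq\norm{w}_2,\qquad
\big\|\big(\sigma_1(e,N(v))\big)_v\big\|_8\leq\norm{e}_4,\\
\big\|\big(\sigma_2(\overline w,N(v))\big)_v\big\|_8\leq2\norm{w}_2 .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
The first two inequalities in \eqref{eq count tau} follow from \eqref{eq tau} and parts 1 and 2 of Lemma \ref{Lemma sparse}. For the third one, recall that distinct elements of $N(v)$ have distinct first coordinates. So \eqref{eq tau} bounds $\tau_2(G,N(v))^3$ by the sum of $g(u_1)g(u_2)g(u_3)$ over all triples of neighbours of $v$ with pairwise distinct first coordinates. By part 3 of Lemma \ref{Lemma sparse}, each triple occurs for at most two $v$.

To obtain \eqref{eq count sigma}, take $g=|w|^2$ and $h=|e|^4$. Then use \eqref{eq sigma}, together with $\overline w^{\,2}\leq G$ and $\norm{\cdot}_8\leq\norm{\cdot}_6$.
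\end{proof}

\paragraph{Sums of the largest terms.} Let $N$ and $t$ be as above, and let $(\kappa(i))_{i\in N}$ be scalars of modulus at most $1$. For $a\in\C^N$, we put
\begin{equation}\label{eq Lambda}
\Lambda(a)=\sum_{i\in N,\ |a(i)|>\sigma_t(a,N)}\kappa(i)a(i).
\end{equation}
This sum has at most $t$ terms, and $\Lambda(\alpha a)=\alpha\Lambda(a)$ for $\alpha\in\C$. The map $\Lambda$ is not linear. However, for every $S\subset N$ with $|S|\leq t$, we have
\begin{equation}\label{eq almost linear}
\Big|\Lambda(a)-\sum_{i\in S}\kappa(i)a(i)\Big|\leq2t\max_{i\in N\setminus S}|a(i)| .
\end{equation}
Indeed, call this maximum $\mu$, so that $\sigma_t(a,N)\leq\mu$. The two sums differ by at most $2t$ terms. Each of these has an index outside $S$ or a modulus at most $\sigma_t(a,N)$, and so it is bounded by $\mu$.

The key point is that, along a martingale, $\Lambda$ stays close to a martingale, in a way which is compatible with transforms.

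\begin{lemma}\label{Lemma leader}
Let $(a_k)_{0\leq k\leq m}$ be a $\C^N$-valued Paley--Walsh martingale, let $\wt a$ be a transform of $a$, and put $w=3a^*+\wt a^{\,*}$. There is a scalar Paley--Walsh martingale $\lambda$, with transform $\wt\lambda$ by the same numbers $\theta_j$, such that, everywhere on $\Omega$ and for all $k$,
$$
|\lambda_k-\Lambda(a_k)|\leq12t\,\sigma_t(w,N),\qquad
|\wt\lambda_k-\Lambda(\wt a_k)|\leq12t\,\sigma_t(w,N).
$$
\end{lemma}

\begin{proof}
For $i\in N$, put
$$
w_k(i)=\max_{0\leq j\leq k}\big(|a_{j-1}(i)|+|da_j(i)|+|\wt a_{j-1}(i)|\big).
$$
The sequence $(w_k)$ is increasing and bounded by $w$, and $w_k$ dominates $|a_j|$ and $|\wt a_j|$ for $j\leq k$. Since $a$ is a Paley--Walsh martingale, $w_k$ depends only on $\eps_1,\ldots,\eps_{k-1}$.

Let $\mu_k$ be the smallest element of $\{0\}\cup\{2^l:l\in\mathbb{Z}\}$ which is at least $\sigma_t(w_k,N)$. The sequence $(\mu_k)$ is increasing and $\mu_k\leq2\sigma_t(w,N)$. The set
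$$
S_k=\{i\in N:w_k(i)>\mu_k\}
$$
has at most $t$ elements and depends only on $\eps_1,\ldots,\eps_{k-1}$. Hence
$$
\lambda_k=\sum_{j=0}^k\sum_{i\in S_j}\kappa(i)\,da_j(i)
$$
is a martingale, and $\wt\lambda$ is given by the same formula with $\wt a$ in place of $a$. A summation by parts yields
\begin{equation}\label{eq Abel}
\lambda_k-\sum_{i\in S_k}\kappa(i)a_k(i)
=\sum_{j=1}^k\Big(\sum_{i\in S_{j-1}\setminus S_j}\kappa(i)a_{j-1}(i)-\sum_{i\in S_j\setminus S_{j-1}}\kappa(i)a_{j-1}(i)\Big).
\end{equation}

Each term with index $j$ on the right has modulus at most $\mu_j$. Indeed, if $i\notin S_j$, then $|a_{j-1}(i)|\leq w_j(i)\leq\mu_j$. If $i\notin S_{j-1}$, then $|a_{j-1}(i)|\leq w_{j-1}(i)\leq\mu_{j-1}\leq\mu_j$.

Now consider a maximal interval of indices $j$ on which $\mu_j$ has a constant value $\mu$. On this interval the sets $S_j$ increase. So at most $t$ elements leave, all at the first index, and at most $t$ elements enter in total. The contribution of this interval to \eqref{eq Abel} is therefore at most $2t\mu$. Summing over the possible values $\mu\leq\mu_k$, we bound \eqref{eq Abel} by $4t\mu_k$.

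Finally, $|a_k(i)|\leq\mu_k$ for $i\notin S_k$. By \eqref{eq almost linear}, we get $|\lambda_k-\Lambda(a_k)|\leq6t\mu_k\leq12t\,\sigma_t(w,N)$. The same argument, with the same sets $S_j$, applies to $\wt a$ and $\wt\lambda$.
\end{proof}

\paragraph{The space.} We define two homogeneous maps $L\colon\C^{(U)}\to\C^{(B)}$ and $M\colon\C^{(B)}\to\C^{(V)}$ by
$$
L(x)(\beta)=\sum_{\substack{u\in N(\beta)\\ |x(u)|>\sigma_1(x,N(\beta))}}x(u),\qquad
M(y)(v)=\sum_{\substack{\beta=(\xi,\eta,\zeta)\in N(v)\\ |y(\beta)|>\sigma_3(y,N(v))}}\chi(\xi\eta)\,y(\beta).
$$
Each coordinate of $L$ is of the form \eqref{eq Lambda} with $t=1$, and each coordinate of $M$ is of this form with $t=3$. On the vector space $X_0=\C^{(U)}\times\C^{(B)}\times\C^{(V)}$, we put
$$
\rho(x,y,z)=\norm{x}_2+\norm{y-L(x)}_4+\norm{z-M(y)}_8 .
$$
This function is absolutely homogeneous and vanishes only at $0$. We shall not check the triangle inequality directly, as it is contained, up to a constant, in the following estimate.

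\begin{prop}\label{Prop UMD}
For every $X_0$-valued Paley--Walsh martingale $(f_k)_{0\leq k\leq m}$ and every transform $\wt f$ of $f$, we have
$$
\norm{\rho(\wt f_m)}_{L^2(\Omega)}\lesssim\norm{\rho(f_m)}_{L^2(\Omega)} .
$$
\end{prop}

\begin{proof}
Write $f=(x,y,z)$ and $R=\norm{\rho(f_m)}_{L^2(\Omega)}$. We treat the three terms of $\rho$ in turn.

Put $w=3x^*+\wt x^{\,*}$. By \eqref{eq Doob}, we have
\begin{equation}\label{eq step1}
\norm{\wt x_m}_{L^2(\ell^2)}\leq\norm{w}_{L^2(\ell^2)}\lesssim R .
\end{equation}

For each $\beta$, we apply Lemma \ref{Lemma leader} with $t=1$ to the restriction of $x$ to $N(\beta)$. We obtain a $\C^{(B)}$-valued martingale $\lambda$ such that, for all $k$ and $\beta$,
\begin{equation}\label{eq lambda}
\max\big(|\lambda_k(\beta)-L(x_k)(\beta)|,\ |\wt\lambda_k(\beta)-L(\wt x_k)(\beta)|\big)\leq12\,\sigma_1\big(w,N(\beta)\big).
\end{equation}
By \eqref{eq count sigma} and \eqref{eq step1}, the right-hand side has norm $\lesssim R$ in $L^2(\ell^4)$. Consider the martingale $e=y-\lambda$. Since
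$$
e_m=\big(y_m-L(x_m)\big)+\big(L(x_m)-\lambda_m\big),
$$
we have $\norm{e_m}_{L^2(\ell^4)}\lesssim R$. By \eqref{eq Doob}, it follows that
\begin{equation}\label{eq e}
\norm{e^*}_{L^2(\ell^4)}+\norm{\wt e^{\,*}}_{L^2(\ell^4)}\lesssim R .
\end{equation}
Since $\wt y_m-L(\wt x_m)=\wt e_m+\big(\wt\lambda_m-L(\wt x_m)\big)$, we conclude that $\norm{\wt y_m-L(\wt x_m)}_{L^2(\ell^4)}\lesssim R$.

For the last term, put $w'=3y^*+\wt y^{\,*}$. The functions $|L(x_k)|$ and $|L(\wt x_k)|$ are bounded by $\overline w$, and $\sigma_1(w,N(\beta))\leq\overline w(\beta)$. So \eqref{eq lambda} gives $\lambda^*\leq13\,\overline w$ and $\wt\lambda^{\,*}\leq13\,\overline w$. Hence $w'\leq52\,\overline w+3e^*+\wt e^{\,*}$. By \eqref{eq sigma}, we get
$$
\sigma_3\big(w',N(v)\big)\leq52\,\sigma_2\big(\overline w,N(v)\big)+\sigma_1\big(3e^*+\wt e^{\,*},N(v)\big).
$$
By \eqref{eq count sigma}, \eqref{eq step1} and \eqref{eq e}, the right-hand side has norm $\lesssim R$ in $L^2(\ell^8)$.

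We now apply Lemma \ref{Lemma leader} with $t=3$ to the restriction of $y$ to each $N(v)$. This produces a $\C^{(V)}$-valued martingale $\nu$ with
$$
\norm{\nu_m-M(y_m)}_{L^2(\ell^8)}+\norm{\wt\nu_m-M(\wt y_m)}_{L^2(\ell^8)}\lesssim R .
$$
Thus $\norm{z_m-\nu_m}_{L^2(\ell^8)}\lesssim R$. Applying \eqref{eq Doob} to the martingale $z-\nu$, we get $\norm{\wt z_m-\wt\nu_m}_{L^2(\ell^8)}\lesssim R$. Therefore $\norm{\wt z_m-M(\wt y_m)}_{L^2(\ell^8)}\lesssim R$.
\end{proof}

For $f\in X_0$, we define the seminorm
$$
\norm{f}_X=\inf\Big\{\sum_i\rho(f_i)\ :\ f=\sum_if_i\Big\},
$$
where the infimum runs over all finite decompositions.

\begin{lemma}\label{Lemma norm}
We have $\norm{f}_X\leq\rho(f)\lesssim\norm{f}_X$ for every $f\in X_0$.
\end{lemma}

\begin{proof}
Only the second inequality needs a proof. Let $f=\sum_if_i$ with all $f_i\neq0$, and put $s=\sum_i\rho(f_i)$. If $m$ is large enough, the integers $n_i=\lceil2^{m-1}\rho(f_i)/s\rceil$ satisfy $\sum_in_i\leq2^m$. Let $F\colon\{-1,1\}^m\to X_0$ take the value $2^mf_i/n_i$ at $n_i$ points for each $i$, and the value $0$ at the remaining points. Then $F$ has mean $f$ and $\rho(F)\leq2s$ everywhere. We apply Proposition \ref{Prop UMD} to the martingale with final value $F$, with $\theta_0=1$ and $\theta_j=0$ for $j\geq1$. This gives $\rho(f)\lesssim s$.
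\end{proof}

We let $X$ be the completion of $(X_0,\norm{\cdot}_X)$. It is a separable Banach space.

\begin{prop}\label{Prop type}
The space $X$ has type $2$.
\end{prop}

\begin{proof}
We begin with an estimate for a map $\Lambda$ as in \eqref{eq Lambda}, with $t\leq3$. Fix $S\subset N$ with $|S|\leq t$, and let $a_k=a_k'+a_k''$ be finitely many elements of $\C^N$. We claim that
\begin{equation}\label{eq local type}
\Bnorm{\sum_k\eps_k\Lambda(a_k)-\Lambda\Big(\sum_k\eps_ka_k\Big)}_{L^8(\Omega)}
\lesssim\Big(\sum_k\norm{a'_k}^2_{\ell^2(N\setminus S)}\Big)^{\frac12}+\Big(\sum_k\norm{a''_k}^2_{\ell^4(N\setminus S)}\Big)^{\frac12}.
\end{equation}
Indeed, the left-hand side is unchanged if we replace $\Lambda$ by $r(a)=\Lambda(a)-\sum_{i\in S}\kappa(i)a(i)$. By \eqref{eq almost linear},
$$
|r(a'+a'')|\lesssim\norm{a'}_{\ell^2(N\setminus S)}+\norm{a''}_{\ell^4(N\setminus S)} .
$$
The term $\sum_k\eps_kr(a_k)$ is then estimated by Khintchine's inequality. The term $r(\sum_k\eps_ka_k)$ is estimated by Kahane's inequality and the type $2$ of $\ell^2$ and $\ell^4$. This proves the claim.

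Now let $f_k=(x_k,y_k,z_k)\in X_0$ satisfy $\sum_k\rho(f_k)^2\leq1$. By Lemma \ref{Lemma norm} and density, it suffices to show that $\norm{\rho(\sum_k\eps_kf_k)}_{L^2(\Omega)}\lesssim1$. Put $e_k=y_k-L(x_k)$. Since $\ell^2$, $\ell^4$ and $\ell^8$ have type $2$, the sums $\sum_k\eps_kx_k$, $\sum_k\eps_ke_k$ and $\sum_k\eps_k(z_k-M(y_k))$ have norms $\lesssim1$ in $L^2(\ell^2)$, $L^2(\ell^4)$ and $L^2(\ell^8)$ respectively. It remains to bound
$$
D_1=\sum_k\eps_kL(x_k)-L\Big(\sum_k\eps_kx_k\Big),\qquad
D_2=\sum_k\eps_kM(y_k)-M\Big(\sum_k\eps_ky_k\Big).
$$
Put $g=\sum_k|x_k|^2$ and $h=\sum_{k:\,e_k\neq0}|e_k|^4/\norm{e_k}_4^2$. Then $\norm{g}_1\leq1$ and $\norm{h}_1\leq1$. Let $G$ be as in Lemma \ref{Lemma counting}.

For $\beta\in B$, we apply \eqref{eq local type} on $N(\beta)$ with $a_k'=x_k$ and $a_k''=0$, taking for $S$ a point where $g$ is largest. We obtain $\norm{D_1(\beta)}_{L^8(\Omega)}\lesssim\tau_1(g,N(\beta))^{1/2}$. By \eqref{eq count tau}, it follows that $\mathbb{E}\norm{D_1}_4^4\lesssim1$.

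For $v\in V$, we apply \eqref{eq local type} on $N(v)$ with $a_k'=L(x_k)$ and $a_k''=e_k$. We take for $S$ the union of a set realizing $\tau_2(G,N(v))$ and a set realizing $\tau_1(h,N(v))$, so that $|S|\leq3$. We have $\sum_k|L(x_k)|^2\leq G$. Moreover, by the Cauchy--Schwarz inequality,
$$
\sum_k\norm{e_k}^2_{\ell^4(N(v)\setminus S)}\leq\Big(\sum_k\norm{e_k}_4^2\Big)^{\frac12}\Big(\sum_{\beta\in N(v)\setminus S}h(\beta)\Big)^{\frac12}\leq\tau_1\big(h,N(v)\big)^{\frac12}.
$$
Hence $\norm{D_2(v)}_{L^8(\Omega)}\lesssim\tau_2(G,N(v))^{1/2}+\tau_1(h,N(v))^{1/4}$. By \eqref{eq count tau}, we conclude that
$$
\mathbb{E}\norm{D_2}_8^8\lesssim\sum_v\tau_2\big(G,N(v)\big)^4+\sum_v\tau_1\big(h,N(v)\big)^2\lesssim1 .
$$
\end{proof}

We can now combine the two halves of the argument.

\smallskip
\begin{proof}[of Theorem \ref{Th main}]
By Proposition \ref{Prop UMD}, Lemma \ref{Lemma norm} and the density of $X_0$, the space $X$ is UMD. It has type $2$ by Proposition \ref{Prop type}.

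For $u=(\xi,a,b)\in U$, let $\delta_u$ be the indicator function of $\{u\}$, and put
$$
x_u=\big(\delta_u,\ L(\delta_u),\ M(L(\delta_u))\big).
$$
Then $\norm{x_u}_X\leq\rho(x_u)=1$. The function $L(\delta_u)$ is the indicator function of $\{\beta:u\in N(\beta)\}$. This set meets $N(v)$ in exactly one point if $u\sim v$, and does not meet it otherwise. Hence, for $v=(\eta,c,d)$,
$$
M(L(\delta_u))(v)=\chi(\xi\eta)1_{\{u\sim v\}} .
$$
For $v\in V$, define a linear functional on $X_0$ by $x_v^*(x,y,z)=z(v)$. Since $\norm{M(y)}_\infty\leq3\norm{y}_\infty$ and $\norm{L(x)}_\infty\leq\norm{x}_\infty$, we have
$$
|z(v)|\leq\norm{z-M(y)}_8+3\norm{y-L(x)}_4+3\norm{x}_2\leq3\rho(x,y,z).
$$
By Lemma \ref{Lemma norm}, $x_v^*$ extends to $X$ with norm at most an absolute constant $K_0$. Thus \eqref{eq kernel} holds in $X$ for every $n$.

Let $E$ be an operator space in which $X$ is crudely finitely representable, with constant $\lambda$. Fix $n$, and let $X_n$ be the span of $\{x_u:u\in U_n\}$. There is an injective map $J\colon X_n\to E$ with $\norm{J}\leq1$, whose inverse on $J(X_n)$ has norm at most $\lambda$. We apply Proposition \ref{Prop l1} to the vectors $Jx_u$ and to Hahn--Banach extensions of the functionals $x_v^*\circ J^{-1}$. It shows that $S^p_{4^n}(E)\subset S^p(E)$ contains $n$ vectors satisfying \eqref{eq l1} with $c=(2\lambda K_0)^{-1}$. This constant does not depend on $n$.
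\end{proof}

\begin{remark}
Let $X'\subset X''\subset X$ be the closures of the subspaces $\{x=y=0\}$ and $\{x=0\}$ of $X_0$. The formula for $\rho$ shows that $X'\simeq\ell^8$, $X''/X'\simeq\ell^4$ and $X/X''\simeq\ell^2$. These three spaces are K$'$-convex and $X$ is not. So K$'$-convexity, unlike K-convexity, is not a three-space property. We do not know whether Theorem \ref{Th main} holds with a space of type $2$ and cotype arbitrarily close to $2$.
\end{remark}

\section{Applications to analytic semigroups}

A strongly continuous semigroup is \emph{analytic} if it extends holomorphically to a sector $\Sigma_\theta=\{z\neq0:|\arg z|<\theta\}$ for some $\theta>0$. It is \emph{bounded analytic} if this extension can be chosen bounded.

\smallskip
\begin{proof}[of Theorem \ref{Th nonanalytic}]
Let $\Gamma$ be the direct sum of countably many copies of $\mathbb{Z}/2\mathbb{Z}$, and let $|\gamma|$ be the number of nonzero coordinates of $\gamma\in\Gamma$. Let $D$ be the dihedral group of order $8$ and let $D_\infty$ be the direct sum of countably many copies of $D$. The group $G=\Gamma\times D_\infty$ is locally finite, hence amenable. We put
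$$
T_t(\lambda_{(\gamma,g)})=e^{-t|\gamma|}\lambda_{(\gamma,g)} .
$$
Then $T_t$ is the tensor product of the identity of $\VN(D_\infty)$ with the convolution by a symmetric probability measure on $\widehat\Gamma=\{-1,1\}^{\mathbb{N}}$. So $(T_t)_{t\geq0}$ is a $w^*$-continuous semigroup of selfadjoint unital completely positive Fourier multipliers.

Fix $m\geq1$, and put $n=2^m$ and $\Omega=\{-1,1\}^m$. Since $M_2$ is a direct summand of $\VN(D)$, the algebra $L^\infty(\Omega)\ot M_{4^n}$ is a direct summand of $\VN\big((\mathbb{Z}/2\mathbb{Z})^m\times D^{2n}\big)$. By \cite[Chapter 3]{Pis3}, the space $L^p(\VN(G),E)$ therefore contains an isometric copy of $L^p\big(\Omega,S^p_{4^n}(E)\big)$. On this copy, $T_t\ot Id_E$ acts as the convolution by $\pi_t$, where
$$
\pi_z(\{\omega\})=\prod_{j=1}^m\frac{1+e^{-z}\omega_j}{2},\qquad z\in\C,\ \omega\in\Omega .
$$

Suppose that the semigroup has a holomorphic extension $(T_z)_{z\in\Sigma_\theta}$. By uniqueness of analytic continuation, $T_z$ acts on this copy as the convolution by $\pi_z$. The proof of Theorem \ref{Th main} provides $n$ vectors in $S^p_{4^n}(E)$ satisfying \eqref{eq l1}, with $c$ independent of $n$. We index them by $\Omega$, and we let $f(\omega)=Z_\omega$. Then $\norm{f}\leq1$ and, for every $\omega\in\Omega$,
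$$
\norm{(\pi_z*f)(\omega)}=\Bnorm{\sum_{\omega'\in\Omega}\pi_z(\{\omega\omega'\})Z_{\omega'}}\geq c\,\Big(\frac{|1+e^{-z}|+|1-e^{-z}|}{2}\Big)^m .
$$
Choose $z\in\Sigma_\theta$ such that $e^{-z}$ is not real. Then the right-hand side tends to infinity with $m$. This contradicts the boundedness of $T_z$.
\end{proof}

For Theorem \ref{Th abelian}, we need two results from \cite{Pis2}. The first one is derived there from a theorem of Beurling \cite[Theorem 1.3]{Pis2}. For the second one, see \cite[Lemma 1.5]{Pis2} or \cite[Lemma 13.12]{DJT}.

\begin{thm}\label{Th Beurling}
A strongly continuous semigroup of contractions $(T_t)_{t\geq0}$ on a Banach space is bounded analytic if $\sup_{t>0}\norm{(Id-T_t)^n}<2^n$ for some integer $n\geq1$.
\end{thm}

\begin{lemma}\label{Lemma Pisier}
For each K-convex Banach space $W$, there are an integer $n\geq1$ and a number $0<r<2$ such that $\norm{\prod_{k=1}^n(Id-P_k)}\leq r^n$ for all commuting contractive projections $P_1,\ldots,P_n$ on $W$.
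\end{lemma}

The following proof is that of \cite{Pis2}, with one change: the phase of the measure is absorbed into the translation operators.

\smallskip
\begin{proof}[of Theorem \ref{Th abelian}]
Put $Y_p=L^p(G,Y)$. The operators $T_t\ot Id_Y$, still denoted by $T_t$, form a strongly continuous semigroup of contractions on $Y_p$. The space $W=L^2([0,1]^{\mathbb{N}},Y_p)$ is K-convex. Let $n$ and $r$ be given by Lemma \ref{Lemma Pisier} for $W$.

Fix $t>0$, and put $\mu=\mu_{t/2}$ and $S=T_{t/2}$. Write $\mu=\phi|\mu|$, where $\phi$ is a Borel function of modulus one. Let $\nu$ be the probability measure on $G\times\mathbb{T}$ obtained by adding, to the image of $|\mu|$ under $g\mapsto(g,\phi(g))$, the mass $\frac12(1-\norm{\mu})$ at each of the points $(0,1)$ and $(0,-1)$. Choose a Borel map $s\mapsto(g(s),\zeta(s))$ from $[0,1]$ to $G\times\mathbb{T}$ with law $\nu$. We define commuting invertible isometries of $Y_p$ by
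$$
A(s)f=\zeta(s)\,f(\,\cdot-g(s)).
$$
Then $\int_0^1A(s)\,ds=S$ in the strong sense. Moreover, $\int_0^1A(s)^{-1}ds$ is the convolution by the measure whose Fourier transform is $\overline{\widehat\mu}$. Since $\widehat\mu$ is real, this operator is also $S$.

We define contractions $J\colon Y_p\to W$ and $Q\colon W\to Y_p$ by
$$
(Jf)(s_1,s_2,\ldots)=A(s_1)\cdots A(s_n)f,\qquad
QF=\int A(s_1)^{-1}\cdots A(s_n)^{-1}F(s)\,ds .
$$
Let $P_k$ be the contractive projection on $W$ given by integration in the variable $s_k$. These projections commute. For each $I\subset\{1,\ldots,n\}$, we have
$$
Q\Big(\prod_{k\in I}P_k\Big)J=S^{2|I|}=T_t^{|I|}.
$$
Expanding the product, we obtain
$$
(Id-T_t)^n=Q\prod_{k=1}^n(Id-P_k)\,J .
$$
Thus $\norm{(Id-T_t)^n}\leq r^n<2^n$ for all $t>0$, and Theorem \ref{Th Beurling} applies.
\end{proof}

\end{document}
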